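\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\sk}{\mathsf s}
\newcommand{\hh}{\mathtt h}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dep}{dep}

\title[Markov chain reduction of parabolic equations]{Markov chain
reduction of one-dimensional parabolic equations: arbitrary potentials
and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

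\begin{document}

\begin{abstract}
Let $u_\eps$ solve
$\partial_t u=\sbb\,\partial_x u+\eps\,\sa\,\partial_x^2u$ on the line,
with a bounded initial condition. We assume only that $\sa$ is
uniformly elliptic and that the potential $S=-\int\sbb/\sa$ is
continuous. Any grid of points carries an explicit birth and death
chain. We prove that this chain reproduces $u_\eps(t,\cdot)$ with an
error at most $C\kappa\,\mc R(t)/t$, where $C$ is universal, $\kappa$
is the time needed to reach the grid, and $\mc R(t)$ is the mean number
of distinct points visited by the chain. No separation of time-scales
is assumed, and the bound is attained up to the constant.

The description of $u_\eps$ obtained by Landim and Maura for periodic
drifts with simple zeros is thereby extended to degenerate,
non-periodic and random drifts. For periodic coefficients we also
determine $u_\eps$ beyond the last metastable time-scale, for every
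bounded initial condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $\eps>0$ be a small parameter, and let
\begin{equation*}
\ms L_\eps f\;:=\;\sbb\, f'+\eps\,\sa\, f''
\;=\;\eps\,\sa\,e^{S/\eps}\big(e^{-S/\eps}f'\big)'\,,\qquad
S(x)=-\int_0^x\frac{\sbb(y)}{\sa(y)}\,dy\,.
\end{equation*}
The second expression makes sense whenever $S\colon\bb R\to\bb R$ is
continuous and $\sa$ is measurable, with $c_0\le\sa\le1/c_0$ for some
$c_0>0$. These are our only standing hypotheses. Given a bounded
measurable function $u_0$, we study the solution of
\begin{equation}
\label{pde}
\partial_tu_\eps=\ms L_\eps u_\eps\,,\qquad u_\eps(0,\cdot)=u_0\,.
\end{equation}

Landim and Maura \cite{LM} treated periodic $C^{1,1}$ coefficients such
that the zeros of $\sbb$ are simple. They found time-scales
$\theta^{(1)}_\eps\prec\dots\prec\theta^{(\mf q)}_\eps$, where $\prec$
means that the ratio tends to $0$. They expressed the limit of $u_\eps$
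at and between these scales through Markov chains on the wells of $S$.
After the last scale, their result needs a periodic $u_0$. They
proposed degenerate zeros and random coefficients as further problems.

Our first main result is an inequality which requires none of these
assumptions. To a grid $\{x_k\}$ we attach a birth and death chain with
transition probabilities $\bar p_t$, hitting probabilities $\hh_j(x)$,
and probability measures $\mu_k$, all given by explicit integrals. Then,
for all $\eps$, $t$ and $x$,
\begin{equation}
\label{main}
\Big|\,u_\eps(t,x)-\sum_{j,k}\hh_j(x)\,\bar p_t(j,k)\,\mu_k(u_0)\,\Big|
\;\le\;C_0\,\frac{\kappa\,\mc R(t)}{t}\,\|u_0\|_\infty\,.
\end{equation}
Here $C_0$ is a universal constant, $\kappa$ is, up to a factor $2$,
the largest mean hitting time of the grid, and $\mc R(t)$ is the mean
number of distinct points which the chain visits by time $t$. Its
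holding times may be much shorter than $\kappa$, since repeated visits
cost nothing.

The other results come from choosing for the grid the bottoms of the
wells deeper than a given height.
\begin{itemize}
\item[(a)] For every continuous potential, a finite chain describes
$u_\eps$ with an exponentially small error, on every exponential
time-scale at which the barriers of $S$ confine the diffusion. For
stationary ergodic drifts, one chain works at all later times.
\item[(b)] For periodic coefficients, the error is
$O(\kappa/t+\kappa/\Theta_\eps)$ at all times, where $\Theta_\eps$ is
the last metastable time-scale. This order cannot be improved. For
$t\ge\Theta_\eps$, $u_\eps$ is an explicit Gaussian average of $u_0$ up
to $O(\sqrt{\Theta_\eps/t})$, whether or not $u_0$ is periodic.
\item[(c)] Limits of the form found in \cite{LM} exist when $\sbb$ has
zeros of arbitrary finite order, and almost surely when $S$ is a
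Brownian motion.
\end{itemize}

\subsection*{Sweeping the speed measure}

The behaviour of $u_\eps$ between critical scales belongs to the theory
of Freidlin and Wentzell \cite{FW}. Critical scales require sharp
transition times, obtained in \cite{BEGK} for Morse potentials and in
\cite{BG} for non-quadratic saddles. Convergence to a Markov chain is
proved in \cite{RS,LS} for the deepest wells. It is proved at all scales
in \cite{LLS1,LLS2,LM}, by the resolvent method of \cite{LMS} and under
a Morse hypothesis. Slowly varying drifts are considered in \cite{LL}.

In dimension one, the use of the scale function and the speed measure
for such limits goes back to Stone \cite{St}, Kipnis and Newman
\cite{KN} and Ogura \cite{Og}. Irregular potentials were studied by
Brox \cite{Br} and Mathieu \cite{Ma}. Bovier and Faggionato \cite{BF}
described the small eigenvalues of Sinai's walk through the $h$-minima
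of Neveu and Pitman \cite{NP}, and derived an exponential law at the
critical times. We use their notion of well, and Theorem \ref{t7} is an
almost sure counterpart of \cite[Theorem 4]{BF}.

The chain in \eqref{main} is classical. It is obtained by sweeping the
speed measure onto the grid, and it is a time change of the trace
process, whose role in metastability comes from \cite{BL}. It is also
the lumped mass finite element scheme \cite{CLT}, and it is close to the
core set models of \cite{SNLSV}. Wasserstein rates for related grid
approximations are given in \cite{ALV}. To our knowledge, the estimate
\eqref{main} is new. We prove it by moving the speed measure to the
grid continuously and bounding the derivative of the solution along
this path. The estimate which makes this possible, Lemma \ref{l43},
says that each visited cell contributes at most $1$ to the time
integral of a Fisher information.

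Section \ref{sec2} contains the statements. Section \ref{sec3} reduces
\eqref{main} to finite chains, which are treated in Sections \ref{sec4}
and \ref{sec5}. Sections \ref{sec6}, \ref{sec7} and \ref{sec8} prove
(a), (b) and (c). Two appendices collect facts on wells and on heat
kernels.

\section{Notation and Results}
\label{sec2}

The dependence on $\eps$ is often omitted. The scale and the speed
measure of $\ms L_\eps$ are
\begin{equation*}
\sk(x,y):=\int_x^ye^{S(z)/\eps}\,dz\,,\qquad
\sm(dx):=\frac{e^{-S(x)/\eps}}{\eps\,\sa(x)}\,dx\,.
\end{equation*}
Let $X$ be the corresponding diffusion \cite{IM}, $\bb P_x$ its law
when started at $x$, and $\tau(A):=\inf\{t\ge0:X_t\in A\}$. The solution
of \eqref{pde} is $u_\eps(t,x)=P_tu_0(x):=\bb E_x[u_0(X_t)]$, where
$u_0(X_t)=0$ after a possible explosion.

A \emph{grid of $I=\bb R$} is an increasing sequence
$\mc G=\{x_k:k\in\bb Z\}$ with $x_k\to\pm\infty$ as $k\to\pm\infty$. A
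\emph{grid of a bounded interval} $I=(x_0,x_{n+1})$ is a set
$\mc G=\{x_1<\dots<x_n\}\subset I$, $n\ge1$. The intervals
$[x_k,x_{k+1}]$ are the \emph{cells}. We write $u^I_\eps$ for the
solution with zero boundary values on $I$, so that
$u^{\bb R}_\eps=u_\eps$.

For $x_k\in\mc G$, let $\hh_k(x)$ be equal to
$\sk(x_{k-1},x)/\sk(x_{k-1},x_k)$ on $[x_{k-1},x_k]$, to
$\sk(x,x_{k+1})/\sk(x_k,x_{k+1})$ on $[x_k,x_{k+1}]$, and to $0$
elsewhere. Set
\begin{equation}
\label{rates}
\pi(k):=\int\hh_k\,d\sm\,,\qquad
\mu_k:=\frac{\hh_k\,\sm}{\pi(k)}\,,\qquad
R(k,k\pm1):=\frac{1}{\pi(k)\,|\sk(x_k,x_{k\pm1})|}\,.
\end{equation}
Let $\bb X$ be the minimal chain on $\mc G$ with rates $R$, killed if
it jumps to an endpoint of $I$. Denote its transition probabilities by
$\bar p_t(j,k)$, and put
\begin{equation*}
U_\eps(t,x):=\sum_{j,k}\hh_j(x)\,\bar p_t(j,k)\,\mu_k(u_0)\,,\qquad
\ms E_\eps(t,x):=\sup_{\|u_0\|_\infty\le1}
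\big|u^I_\eps(t,x)-U_\eps(t,x)\big|\,.
\end{equation*}
For an interval $\La=[y,z]$, let
\begin{equation*}
\kappa(\La):=\int_y^z\frac{\sk(y,w)\,\sk(w,z)}{\sk(y,z)}\,\sm(dw)\,,
\end{equation*}
and let $\kappa=\kappa(\mc G)$ be the supremum of $\kappa(\La)$ over
the cells. The integrand is the Green function of $\La$ on the
diagonal, and the largest mean exit time from $\La$ lies between
$\kappa(\La)/2$ and $\kappa(\La)$. Finally, let $\mc R(t)\ge1$ be the
supremum, over the initial states, of the expected number of distinct
points of $\mc G$ visited by $\bb X$ during $[0,t]$.

\begin{theorem}
\label{t1}
There is a universal constant $C_0$ such that, for all $S$, $\sa$,
$\eps$, every grid and every $t>0$,
\begin{equation*}
\sup_{x\in I}\ms E_\eps(t,x)\;\le\;C_0\,\frac{\kappa\,\mc R(t)}{t}\,.
\end{equation*}
\end{theorem}

For a grid with $n$ points the error is thus at most $C_0n\kappa/t$,
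whatever the rates.

\subsection*{Arbitrary and random potentials}

For $h>0$, let $\mc M_h$ be the set of points $x$ which are the
leftmost minimiser of $S$ on some interval $[y,z]$ with
$S(y)\wedge S(z)\ge S(x)+h$. This set is locally finite by Lemma
\ref{lA1}. The \emph{valley} of $x\in\mc M_h$ is the connected
component of $\{S<S(x)+h\}$ which contains $x$. Let
\begin{equation*}
\mf h^+:=\lim_{x\to+\infty}\sup_{x\le y\le z}[S(z)-S(y)]\,,\qquad
\mf h^-:=\lim_{x\to-\infty}\sup_{z\le y\le x}[S(z)-S(y)]\,,
\end{equation*}
and $\mf h_*:=\mf h^+\wedge\mf h^-\in[0,\infty]$.

\begin{theorem}
\label{t2}
Let $0<h<H<\mf h_*$, and let $\ms K$ be compact. Let $I$ be a
sufficiently large bounded interval, and define $U_\eps$ from the grid
$\mc M_h\cap I$ of $I$. There is $\delta>0$ such that, for all small
$\eps$, all $t>0$ and all $x\in\ms K$,
\begin{equation*}
|u_\eps(t,x)-U_\eps(t,x)|\;\le\;
\Big(\frac{e^{(h-\delta)/\eps}}{t}+t\,e^{-H/\eps}\Big)\|u_0\|_\infty\,.
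\end{equation*}
\end{theorem}

In a stationary environment no upper bound on $t$ is needed.

\begin{theorem}
\label{t3}
Assume that $S$ is random, with increments stationary and ergodic under
integer shifts, so that $\mf h_*$ is deterministic. Let
$0<h<H<\mf h_*$, and let $\ms K$ be compact. Let
$\mc G\supset\mc M_h$ be a grid of $\bb R$ with cells of bounded length
and $O(r)$ points in $[-r,r]$. Almost surely, there is $C<\infty$ such
that, for all small $\eps$ and all $t>0$,
\begin{equation*}
\sup_{x\in\ms K}\ms E_\eps(t,x)\;\le\;
\frac{C\,e^{h/\eps}}{\eps}\,\Big(\frac1t+e^{-H/\eps}\Big)\,.
\end{equation*}
\end{theorem}

One may take $\mc G=\mc M_h\cup\bb Z$ if the number of points of
$\mc M_h\cap[0,1)$ has finite mean. By Lemma \ref{lA1}(a), this is so
when $\int_0^1|S'|$ has finite mean, and when $S$ is a Brownian motion
with or without drift.

\subsection*{Periodic coefficients}

We call the coefficients \emph{periodic} if $\sa(x+1)=\sa(x)$ and
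$S(x+1)=S(x)+S_1$ for a constant $S_1$, and if $S$ is not monotone.
With $\tau_*:=\tau(\{-1,1\})$, set
\begin{equation*}
\Theta_\eps:=\bb E_0[\tau_*]\,,\qquad
v_\eps:=\frac{\bb E_0[X_{\tau_*}]}{\Theta_\eps}
=-\frac{\tanh(S_1/2\eps)}{\Theta_\eps}\,,\qquad
D_\eps:=\frac{\bb E_0[(X_{\tau_*}-v_\eps\tau_*)^2]}{2\,\Theta_\eps}\,.
\end{equation*}
Let $\varrho_\eps$ be the periodic measure proportional to
$\sk(y,y+1)\,\sm(dy)$ with mass $1$ per period. Let $\varphi_{\eps,t}$
be the Gaussian density with mean $v_\eps t$ and variance $2D_\eps t$.

\begin{theorem}
\label{t4}
For periodic coefficients, $\eps\log\Theta_\eps\to\mf h_*\in(0,\infty)$,
and the following holds.
\begin{itemize}
\item[(a)] For every $1$-periodic grid with $N$ points per period, and
all $t>0$,
\begin{equation*}
\sup_{x\in\bb R}\ms E_\eps(t,x)\;\le\;
8\,C_0\,N\,\kappa\,\Big(\frac1t+\frac1{\Theta_\eps}\Big)\,.
\end{equation*}
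If $0<h\le\mf h_*$, then $\mc M_h$ is such a grid, and
$\kappa(\mc M_h)\le e^{(h-\delta)/\eps}$ for some $\delta>0$ and all
small $\eps$.
\item[(b)] There is $C<\infty$ such that, for all small $\eps$, one has
$C^{-1}\le D_\eps\Theta_\eps\le C$ and
\begin{equation*}
\Big|\,u_\eps(t,x)-\sum_{k\in\bb Z}\varphi_{\eps,t}(k-x)
\int_k^{k+1}u_0\,d\varrho_\eps\,\Big|
\;\le\;C\,\sqrt{\Theta_\eps/t}\;\|u_0\|_\infty
\end{equation*}
for all $t\ge\Theta_\eps$, $x\in\bb R$ and bounded measurable $u_0$.
\end{itemize}
\end{theorem}

If $u_0$ has period $\ell\in\bb N$ and $t\succ\Theta_\eps$, part (b)
gives $u_\eps=\ell^{-1}\int_0^\ell u_0\,d\varrho_\eps+o(1)$. This is the
situation of \cite[Theorem 2.8]{LM}. For other data there may be no
limit: if $S_1<0$ and $u_0(x)=\cos|x|^{1/3}$, then
$u_\eps(t,0)=\cos\,(v_\eps t)^{1/3}+o(1)$.

The next result shows that the error bounds are attained. Let
\begin{equation*}
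\dep(\La):=\max\{S(y)\wedge S(z)-S(w):\ y\le w\le z\ \text{in}\ \La\}
\end{equation*}
be the depth of the deepest well inside a compact interval $\La$.

\begin{proposition}
\label{p5}
Assume that the coefficients are periodic, that $\mc M_h=\bb Z$ for
some $h$, that $0$ is the only minimiser of $S$ in its valley, and that
$\dep([0,1])>0$. Take $\mc G=\bb Z$. There is a universal $c>0$ such
that the following holds for all small $\eps$.
\begin{itemize}
\item[(a)] $\ms E_\eps(t,0)\ge c\,\kappa\,(1/t+v_\eps^2\,\Theta_\eps)$
for all $t\ge2\Theta_\eps$. If $S_1\ne0$, then
$\ms E_\eps(t,0)\ge c\,\kappa\,\mc R(t)/t$ for all these $t$.
\item[(b)] Assume that $|S_1|>\mf h_*$. If $\bb X$ is replaced by any
translation invariant continuous-time chain on $\bb Z$ with finite
variance, possibly depending on $\eps$, then
$\limsup_{t\to\infty}\ms E_\eps(t,0)\ge c\,\kappa/\Theta_\eps$.
\end{itemize}
\end{proposition}

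\subsection*{Limits at the critical time-scales}

We say that the potential is \emph{of finite order} if $\sa$ is
continuous, the local extrema of $S$ form a locally finite set, and at
each of them $|S(z+y)-S(z)|\sim A_z|y|^{\beta_z}$ as $y\to0$, with
$A_z,\beta_z>0$. This covers all smooth drifts whose zeros have finite
order.

\begin{theorem}
\label{t6}
Assume that the potential is of finite order, and that $u_0$ is bounded
and continuous.
\begin{itemize}
\item[(a)] Let the coefficients be periodic. Let $\mc G_1$ be the set
of local minima, and $\theta^{(0)}_\eps:=\kappa(\mc G_1)=O(1/\eps)$.
There are periodic grids $\mc G_1\supset\dots\supset\mc G_{\mf q}$ and
time-scales $\theta^{(p)}_\eps=\eps^{\gamma_p}e^{\mf h_p/\eps}$,
$1\le p\le\mf q$, with $\theta^{(p-1)}_\eps\prec\theta^{(p)}_\eps$ and
$\theta^{(\mf q)}_\eps\asymp\Theta_\eps$, having the following
properties.

For the grid $\mc G_p$, the rates $\theta^{(p)}_\eps R$ converge to
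finite rates, not all zero, whose transition probabilities we denote by
$p^{(p)}_t$. The numbers $\hh_j(x)$ converge to limits $\hh_p(x,j)$,
and the $\mu_k$ converge weakly to measures $\mu_{p,k}$ carried by
$\mc G_1$. If $t_\eps\succ\theta^{(p-1)}_\eps$ and
$t_\eps/\theta^{(p)}_\eps\to t\in[0,\infty)$, then, for every $x$,
\begin{equation}
\label{limit}
\lim_{\eps\to0}u_\eps(t_\eps,x)\;=\;\sum_{j,k}\hh_p(x,j)\,
p^{(p)}_t(j,k)\,\mu_{p,k}(u_0)\,.
\end{equation}
\item[(b)] Without periodicity, fix $x$ and $0<H<\mf h_*$. Then
\eqref{limit} holds for $t_\eps\le e^{H/\eps}$, with the hierarchy of
any periodic coefficients of finite order, of any period, which agree
with $(S,\sa)$ on a sufficiently large interval.
\end{itemize}
\end{theorem}

All the limits are computed from the weights \eqref{weights}. The case
$t>0$ corresponds to part (a) of \cite[Theorem 2.5]{LM}, and the case
$t=0$ to its parts (b) and (c).

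Regularity can be replaced by the absence of ties. We call $S$
\emph{generic} if the numbers $S(\sigma)-S(m)$ are distinct for
distinct pairs formed by a local maximum $\sigma$ and a local minimum
$m$.

\begin{theorem}
\label{t7}
Let $S$ be generic, and let $h>0$ be such that $\mc M_h=\{x_k\}$ is a
grid of $\bb R$. Let $\sigma_k$ maximise $S$ on $[x_{k-1},x_k]$, and set
$h_k^-:=S(\sigma_k)-S(x_k)$, $h^+_k:=S(\sigma_{k+1})-S(x_k)$. All these
numbers are at least $h$, and at most one equals $h$. Let $u_0$ be
bounded and continuous, $x\in(\sigma_k,\sigma_{k+1})$, and
$\eps\log t_\eps\to h$.
\begin{itemize}
\item[(a)] If $h^-_k\wedge h^+_k>h$, then
$u_\eps(t_\eps,x)\to u_0(x_k)$.
\item[(b)] If $h^\pm_k=h$ and $t_\eps R(k,k\pm1)\to t\in[0,\infty]$,
then
\begin{equation*}
u_\eps(t_\eps,x)\to e^{-t}u_0(x_k)+(1-e^{-t})\,u_0(x_{k\pm1})\,.
\end{equation*}
\end{itemize}
Almost every path of a two-sided Brownian motion, with or without
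drift, satisfies the hypotheses for all $h>0$.
\end{theorem}

\begin{remark}
Two questions are not settled here. If $S_1=0$ and $t\succ\Theta_\eps$,
our upper bound does not match the lower bound $c\kappa/t$ of
Proposition \ref{p5}. For non-periodic potentials with
$\mf h_*<\infty$, Theorem \ref{t3} reduces the equation to a chain
beyond the time $e^{\mf h_*/\eps}$, but we prove no analogue of Theorem
\ref{t4}(b).
\end{remark}

\section{Sketch of the proof}
\label{sec3}

After a change of variables, we may assume that $\sk(x,y)=y-x$. The
definitions preceding Theorem \ref{t1} then involve only $\sm$, and
they make sense for a measure with finite support. In that case $X$ is
a birth and death chain. We write $\|\cdot\|$ for the supremum norm and
for the associated operator norm.

\begin{theorem}
\label{t31}
Let $\mc G$ be a grid of a bounded interval $I$, and let $\sm$ have
finite support $\Omega$, with $\mc G\subsetneq\Omega\subset I$. There
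is a universal $C_0$ such that
\begin{gather}
\label{reg}
\|P_{T+a}-P_T\|\;\le\;C_0\,(a+\sqrt{\kappa T})\,
\frac{\sqrt{\mc R(T)}}{T}\,,\qquad T>0\,,\ a\ge0\,,\\
\label{red}
\max_{x\in\Omega}\ms E(t,x)\;\le\;C_0\,\frac{\kappa\,\mc R(t)}{t}\,,
\qquad t>0\,.
\end{gather}
\end{theorem}

The chain $\bb X$ has speed measure
$\bar\sm:=\sum_k\pi(k)\,\delta_{x_k}$, which we call the \emph{sweep}
of $\sm$ onto $\mc G$. We join $\sm$ to $\bar\sm$ by a segment. By
Duhamel's formula, the variation of the solution along this segment is
a time derivative. After averaging in time over a window of length
$\sqrt{\kappa t}$, the quantity being differentiated has size
$\kappa\sqrt{\mc R}$, and by \eqref{reg} the derivative costs a factor
$\sqrt{\mc R}/t$. The product is \eqref{red}.

\begin{proof}[Proof of Theorem \ref{t1}]
Assume first that $I$ is bounded, and fix $x\in I$. Let
$\Omega_i\supset\mc G\cup\{x\}$ be grids of $I$ whose mesh tends to
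$0$, and let $\sm_i$ be the sweep of $\sm$ onto $\Omega_i$. Then
$\sm_i\to\sm$ weakly. Sweeping preserves the integral of each $\hh_k$,
so $\sm_i$ and $\sm$ define the same chain $\bb X$. It does not increase
$\kappa(\La)$, whose integrand is concave on $\La$. Apply \eqref{red}
to $\sm_i$ and a continuous $u_0$, and let $i\to\infty$ using Lemma
\ref{lB}. This proves the theorem, because continuous functions
determine the total variation norm.

If $I=\bb R$, apply the bounded case to $(x_{-n},x_n)$. Killing does
not increase $\mc R$, and both killed solutions converge pointwise as
$n\to\infty$.
\end{proof}

The same two limits show that \eqref{reg} holds for the diffusion, for
any grid.

\section{Hitting times}
\label{sec4}

In this section and the next we work in the setting of Theorem
\ref{t31}, and $C$ denotes a universal constant. Fix $T>0$, write
$\mc R=\mc R(T)$, and assume that
\begin{equation}
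\label{small}
\kappa\,\mc R\le T\,.
\end{equation}

Functions on $\Omega$ are set equal to $0$ on $\partial I$ and extended
by linear interpolation. The generator of $X$ is
$Lf(y)=[f'(y+)-f'(y-)]/\sm(y)$. It is symmetric for the scalar product
$\langle\cdot,\cdot\rangle$ of $L^2(\sm)$. Let
$p_s(x,y)=\bb P_x[X_s=y]/\sm(y)$, with $p_s=0$ for $s<0$. We fix
$x\in\Omega$, write $p_s=p_s(x,\cdot)$, and denote by $\|\cdot\|_1$ the
norm of $L^1(\sm)$.

Let $\tau:=\tau(\mc G\cup\partial I)$ and
$Gf(y):=\bb E_y\int_0^\tau f(X_s)\,ds$. The operator $G$ is symmetric.
Since a Green function is largest on the diagonal,
$|Gf|\le\kappa(\La)\|f\|$ on each cell $\La$. Let
$\tilde f:=\sum_kf(x_k)\hh_k$. For a cell $\La=[y,z]$, put
\begin{equation*}
c_\La:=\frac1{z-y}\,,\qquad \nabla_\La f:=f(z)-f(y)\,,\qquad
\Sigma_\La f:=f(y)+f(z)\,.
\end{equation*}
Dynkin's formula, the definition of $\bar\sm$ and a summation by parts
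give
\begin{equation}
\label{ids}
f-\tilde f=-GLf\,,\qquad \int f\,d\bar\sm=\int\tilde f\,d\sm\,,\qquad
\langle\tilde f,Lu\rangle=-\sum_\La c_\La\nabla_\La f\,\nabla_\La u\,.
\end{equation}
If $x_k\in\mc G$ is an endpoint of $\La$, then
$c_\La\kappa(\La)=\int_\La\hh_k(1-\hh_k)\,d\sm$. Hence
\begin{equation}
\label{mass}
\sum_\La c_\La\,\kappa(\La)\,\Sigma_\La f\;\le\;\int f\,d\bar\sm
\qquad\text{for}\ f\ge0\,.
\end{equation}

\begin{lemma}
\label{l41}
For all $t\ge0$, $\int_0^t\!\int p_s\,d\bar\sm\,ds\le t+\kappa$.
Moreover, $\sum_{x_k\in\mc G}\bb P_x[\tau(x_k)\le2T]\le4\mc R$.
\end{lemma}

\begin{proof}
By \eqref{ids},
$\int p_s\,d\bar\sm=\langle p_s+GLp_s,1\rangle\le1+\partial_sP_sG1(x)$.
The first claim follows, since $0\le G1\le\kappa$.

Let $A_t:=\int_0^t(\bar\sm/\sm)(X_s)\,ds$ and
$\zeta_r:=\inf\{t:A_t>r\}$. The process $X_{\zeta_r}$ has conductances
$c_\La$ and masses $\pi(k)$, so it is the chain $\bb X$. A point of
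$\mc G$ visited by $X$ up to time $2T$ is visited by $\bb X$ during
$[iT,(i+1)T]$, for some $i\ge0$ such that $\zeta_{iT}\le2T$. By the
strong Markov property at $\zeta_{iT}$, the mean number of these points
is at most
\begin{equation*}
\mc R\sum_{i\ge0}\bb P_x[A_{2T}\ge iT]\;\le\;
\mc R\,\Big(1+\frac{2T+\kappa}{T}\Big)\;\le\;4\mc R\,.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{l42}
We have $\int_0^{2T}\|p_s-\tilde p_s\|_1\,ds\le C\kappa\mc R$, and
$\|P_{T+a}-P_T\|\le C(a+\kappa)\mc R/T$ for all $a\ge0$.
\end{lemma}

\begin{proof}
Fix $x_k\in\mc G$ and let $\phi(s)=p_s(x_k,x_k)$. By the spectral
theorem, $\phi$ decreases on $[0,\infty)$. With Lemma \ref{l41}, this
gives
\begin{equation*}
\int_0^\infty|\phi(s)-\phi(s-a)|\,ds\;\le\;2\int_0^a\phi(s)\,ds
\;\le\;\frac{2(a+\kappa)}{\pi(k)}\,.
\end{equation*}
Since $p_s(x_k)=\bb E_x[\phi(s-\tau(x_k))]$, we obtain
\begin{equation}
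\label{shift}
\int_0^{2T}|p_s(x_k)-p_{s-a}(x_k)|\,ds\;\le\;
\frac{2(a+\kappa)}{\pi(k)}\;\bb P_x[\tau(x_k)\le2T]\,.
\end{equation}

Let $p^0$ be the transition density of $X$ killed at $\tau$. By
symmetry and the strong Markov property,
\begin{equation*}
p_s(y)-\tilde p_s(y)\;=\;p^0_s(x,y)
+\bb E_y\big[\,p_{s-\tau}(X_\tau)-p_s(X_\tau)\,\big]\,.
\end{equation*}
The integral of the first term in $ds\,\sm(dy)$ is at most
$G1(x)\le\kappa$. For the second one we use \eqref{shift} with
$a=\tau$, together with
\begin{equation*}
\int\bb E_y[\tau+\kappa;\,X_\tau=x_k]\,\sm(dy)
\;=\;\langle G\hh_k+\kappa\hh_k,1\rangle\;\le\;2\kappa\,\pi(k)\,.
\end{equation*}
By Lemma \ref{l41}, the total is at most $\kappa+16\kappa\mc R$.

The second claim is trivial if $a>T$. If $a\le T$, then, as the
semigroup contracts $L^1(\sm)$,
\begin{align*}
T\,\|p_{T+a}-p_T\|_1&\le\int_a^{T+a}\|p_s-p_{s-a}\|_1\,ds\\
&\le2\int_0^{2T}\|p_s-\tilde p_s\|_1\,ds
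+\sum_k\pi(k)\int_0^{2T}|p_s(x_k)-p_{s-a}(x_k)|\,ds\,.
\end{align*}
Apply the first claim, \eqref{shift} and Lemma \ref{l41}, and maximise
over $x$.
\end{proof}

\begin{lemma}
\label{l43}
With the convention $0/0=0$,
\begin{equation*}
\int_0^T\sum_\La c_\La\,\frac{(\nabla_\La p_s)^2}{\Sigma_\La p_s}\,ds
\;\le\;8\,\mc R\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\La$ have endpoints $y$ and $z$, and assume first that $x=y$. The
kernel $p_s(\cdot,\cdot)$ is positive semi-definite. By Schwarz's
inequality,
\begin{equation*}
[p_s(y,y)-p_s(y,z)]^2\;\le\;p_s(y,y)\,
\big[p_s(y,y)-2p_s(y,z)+p_s(z,z)\big]\,.
\end{equation*}
By the explicit form of the Green function of $I$, the integral of the
last bracket over $s\ge0$ is $|\La|\,(1-|\La|/|I|)\le1/c_\La$. Thus the
contribution of $\La$ is at most $1$.

For general $x$, let $\tau_\La$ be the hitting time of
$\{y,z\}\cap\mc G$. At both endpoints of $\La$ we have
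$p_s=\bb E_x[p_{s-\tau_\La}(X_{\tau_\La},\cdot);\tau_\La\le s]$. The
function $(\alpha-\beta)^2/(\alpha+\beta)$ is convex on $\bb R_+^2$ and
vanishes at the origin. By Jensen's inequality, the contribution of
$\La$ is at most $\bb P_x[\tau_\La\le T]$. Each point of $\mc G$
belongs to two cells, so Lemma \ref{l41} completes the proof.
\end{proof}

Let
\begin{equation*}
J:=(1-8\kappa L)^{-1}=\int_0^\infty\frac{e^{-a/8\kappa}}{8\kappa}\,
P_a\,da\,,\qquad q_s:=Jp_s\,.
\end{equation*}
Since $q_s$ is a sub-convex combination of the functions
$p_s(x',\cdot)$, with weights independent of $s$, the three integral
bounds of Lemmas \ref{l41}--\ref{l43} also hold for $q_s$. Lemmas
\ref{l41} and \ref{l42} give in addition
\begin{equation}
\label{J}
\int q_0\,d\bar\sm\le\frac98\,,\qquad
\|(1-J)P_T\|\le\frac{C\kappa\mc R}{T}\,.
\end{equation}

Let $\La^\circ$ be the middle half of the cell $\La$, and
$\nabla^\circ_\La f:=2\int_{\La^\circ}f'$. As
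$\nabla_\La u=\nabla^\circ_\La\tilde u$, \eqref{ids} yields
\begin{equation}
\label{circ}
\nabla_\La u=\nabla^\circ_\La u+\nabla^\circ_\La GLu\,,\qquad
|\nabla^\circ_\La Gw|\le4\,\kappa(\La)\,\|w\|\,.
\end{equation}

\begin{lemma}
\label{l44}
For $t\le T$ and every function $f$,
\begin{gather}
\label{bil1}
\int_0^t\sum_\La c_\La\,|\nabla_\La q_s|\,
|\nabla^\circ_\La P_{t-s}f|\,ds\;\le\;C\sqrt{\mc R}\;\|f\|\,,\\
\label{bil2}
\int_0^T\sum_\La c_\La\,\kappa(\La)\,|\nabla_\La q_s|\,ds
\;\le\;C\sqrt{\kappa T\mc R}\,.
\end{gather}
\end{lemma}

\begin{proof}
Since $p_s\ge0$, for $y\in\Omega$ and $x_k\in\mc G$,
\begin{equation*}
q_s(y)\;\ge\;\bb E_y\big[e^{-\tau/8\kappa}q_s(X_\tau)\big]
\;\ge\;q_s(x_k)\,\big[\hh_k(y)-1/8\big]\,.
\end{equation*}
By linear interpolation, the inequality between the outer terms holds
on all of $I$. Hence $q_s\ge\Sigma_\La q_s/16$ on $\La^\circ$.

Let $u_s=P_{t-s}f$. A direct computation gives
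\begin{equation*}
\frac{d}{ds}\langle q_s,u_s^2\rangle
=\langle q_s,L(u_s^2)-2u_sLu_s\rangle
=2\int_Iq_s(y)\,u_s'(y)^2\,dy\,.
\end{equation*}
The integral of this expression over $[0,t]$ is at most $\|f\|^2$.
Since $c_\La(\nabla^\circ_\La u_s)^2\le2\int_{\La^\circ}(u_s')^2$,
\begin{equation*}
\int_0^t\sum_\La c_\La\,\Sigma_\La q_s\,(\nabla^\circ_\La u_s)^2\,ds
\;\le\;16\,\|f\|^2\,.
\end{equation*}
Schwarz's inequality and Lemma \ref{l43} give \eqref{bil1}. They also
give \eqref{bil2}, because
$\int_0^T\sum_\La c_\La\kappa(\La)^2\,\Sigma_\La q_s\,ds\le2\kappa T$ by
\eqref{mass} and Lemma \ref{l41}.
\end{proof}

\section{Proof of Theorem \ref{t31}}
\label{sec5}

If \eqref{small} fails, then \eqref{reg}, and \eqref{red} at time
$t=7T$, are trivial, since their left-hand sides are at most $2$. We
therefore keep this assumption.

\subsection*{Regularity in time}

Let $\|F\|\le1$ and $f=\int_0^aP_rF\,dr$. Then $\|f\|\le a$,
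$Lf=P_aF-F$ and $\|Lf\|\le2$. Let $u_s=P_{T-s}f$. By \eqref{ids} and
\eqref{circ}, for each $s\in[0,T]$,
\begin{equation*}
JP_TLf(x)=\langle q_s,Lu_s\rangle
=\langle q_s-\tilde q_s,Lu_s\rangle-\sum_\La c_\La\nabla_\La q_s\,
\big[\nabla^\circ_\La u_s+\nabla^\circ_\La GLu_s\big]\,.
\end{equation*}
Integrate over $s$ and apply Lemmas \ref{l42} and \ref{l44}:
\begin{equation*}
T\,\|JP_TLf\|\;\le\;C\big(\kappa\mc R+a\sqrt{\mc R}
+\sqrt{\kappa T\mc R}\,\big)\,.
\end{equation*}
By \eqref{J}, the same bound holds without $J$. Since
$\kappa\mc R\le\sqrt{\kappa T\mc R}$, this proves \eqref{reg}.

\subsection*{Time averages}

Fix $\rho\in[\sqrt{\kappa T},T]$ and let $\omega:=\sqrt{\mc R}/T$. By
\eqref{reg},
\begin{equation}
\label{reg2}
\|P_{s+a}-P_s\|\le C\rho\,\omega\qquad\text{for}\ s\ge T\,,\
0\le a\le\rho\,.
\end{equation}
For a function $Z_s$ of time, let $\Delta Z_s:=Z_{s+\rho}-Z_s$ and
\begin{equation*}
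[Z]:=\frac1{\rho^2}\int_0^\rho\!\!\int_0^\rho Z_{7T-\rho+a+b}\,da\,db\,.
\end{equation*}
Then
\begin{equation}
\label{avg}
[\partial_sZ]=\frac1{\rho^2}\int_{7T-\rho}^{7T}\Delta Z_s\,ds\,,\qquad
[\partial^2_sZ]=\frac{\Delta^2Z_{7T-\rho}}{\rho^2}\,.
\end{equation}
The average $[\,\cdot\,]$ is symmetric around $7T$, and
$P_{7T+a}-2P_{7T}+P_{7T-a}=(P_{T+a}-P_T)^2P_{5T-a}$. Hence, by
\eqref{reg2},
\begin{equation}
\label{avgP}
\big\|[P]-P_{7T}\big\|\le C(\rho\,\omega)^2\,,\qquad
\big\|[\partial_sP]\big\|\le C\omega\,.
\end{equation}

For an operator $B$, let $K^B_s:=\int_0^sP_rBP_{s-r}\,dr$. Note that
\begin{equation}
\label{dK}
\partial_sK^B_s\;=\;BP_s+K^{LB}_s\;=\;P_sB+K^{BL}_s\,.
\end{equation}

\begin{lemma}
\label{l51}
If $\|K^B_s\|\le M$ for all $s\le T$, then
$\|[\partial_sK^B]\|\le CM\omega$ and
$\|[\partial_s^2K^B]\|\le CM\omega^2$.
\end{lemma}

\begin{proof}
Write $K=K^B$. The identity $K_{a+b}=K_aP_b+P_aK_b$ gives
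$\|K_s\|\le7M$ for $s\le7T$. For $s\in[3T,7T]$ and $a\in[T,2T]$, it
also gives
\begin{equation*}
\Delta K_s\;=\;K_a\,\Delta P_{s-a}+(\Delta P_a)\,K_{s-a}
+P_aK_\rho P_{s-a}\,.
\end{equation*}
By \eqref{reg2}, the first two terms have norm at most $CM\rho\,\omega$.
We average over $a$. Since
\begin{equation*}
\int_T^{2T}P_aK_\rho P_{s-a}\,da
\;=\;\int_0^\rho P_{T+r}\,K_T\,P_{s-2T+\rho-r}\,dr\,,
\end{equation*}
the third term contributes at most $M\rho/T$. Thus
$\|\Delta K_s\|\le CM\rho\,\omega$ on $[3T,7T]$.

Taking differences in both $a$ and $b$ in the first identity, we get
\begin{equation*}
\Delta^2K_{a+b}=\Delta K_a\,\Delta P_b+\Delta P_a\,\Delta K_b\,.
\end{equation*}
For $a=b=(7T-\rho)/2$, this has norm at most $CM(\rho\,\omega)^2$. The
lemma follows from \eqref{avg}.
\end{proof}

\subsection*{Moving the speed measure}

Let $V$ be the operator of multiplication by $1-\bar\sm/\sm$.

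\begin{lemma}
\label{l52}
We have $\|[\partial_sK^V]\|\le C\kappa\mc R/T$.
\end{lemma}

\begin{proof}
On a cell $\La$ with endpoint $x_k\in\mc G$, we have
$\widetilde{fu}-\tilde f\tilde u
=\hh_k(1-\hh_k)\nabla_\La f\,\nabla_\La u$. Hence, by \eqref{ids},
\begin{equation*}
\langle f,Vu\rangle\;=\;\int\big(fu-\widetilde{fu}\big)\,d\sm
\;=\;-\langle GLf,u\rangle-\langle\tilde f,GLu\rangle
-\sum_\La c_\La\kappa(\La)\,\nabla_\La f\,\nabla_\La u\,.
\end{equation*}
Define operators $A$ and $B'$ by
\begin{align*}
\langle g,Au\rangle&=-\sum_\La c_\La\kappa(\La)\,\nabla_\La Jg\;
\nabla^\circ_\La u\,,\\
\langle g,B'w\rangle&=-\langle\widetilde{Jg},Gw\rangle
-\sum_\La c_\La\kappa(\La)\,\nabla_\La Jg\;\nabla^\circ_\La Gw\,.
\end{align*}
Taking $f=Jg$ and using \eqref{circ}, we find $JV=-LJG+B'L+A$. Since
$1=J-8\kappa LJ$,
\begin{equation*}
V\;=\;A+LB+B'L\,,\qquad\text{where}\quad B:=-JG-8\kappa JV\,.
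\end{equation*}

To bound these operators at the point $x$, take $g=p_0$, so that
$Jg=q_0$. By \eqref{J}, $\|JV\|\le3$, and so $\|B\|\le25\kappa$. By
\eqref{J}, \eqref{circ} and \eqref{mass}, $\|B'\|\le6\kappa$. By
\eqref{bil1}, $\|K^A_s\|\le C\kappa\sqrt{\mc R}$ for $s\le T$. Now
\eqref{dK} gives
\begin{equation*}
\partial_sK^V\;=\;\partial_sK^A+\partial_s^2K^{B+B'}
-B\,\partial_sP-(\partial_sP)\,B'\,.
\end{equation*}
By Lemma \ref{l51} and \eqref{avgP}, the average of the right-hand side
has norm at most
\begin{equation*}
C\big(\kappa\sqrt{\mc R}\,\omega+\kappa T\omega^2+\kappa\,\omega\big)
\;\le\;C\kappa\mc R/T\,.\qedhere
\end{equation*}
\end{proof}

We now prove \eqref{red} at time $t=7T$. Take $\rho=\sqrt{\kappa T}$,
so that $(\rho\,\omega)^2=\kappa\mc R/T$. For $0<\alpha\le1$, let
$\sm_\alpha:=\alpha\sm+(1-\alpha)\bar\sm$. This measure has sweep
$\bar\sm$, hence the same $\mc R$, and its constant $\kappa$ is
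$\alpha\kappa$. All the previous estimates apply to it with the same
$\rho$. Below, $L$, $P_s$, $p_s$, $G$, $V$ and $K$ refer to
$\sm_\alpha$.

Let $\|F\|\le1$ and $\bar F(x_k):=\pi(k)^{-1}\int F\hh_k\,d\sm$. Set
\begin{equation*}
F_\alpha:=\frac{\alpha F\sm+(1-\alpha)\bar F\bar\sm}{\sm_\alpha}\,,
\qquad Z^\alpha_s:=P_sF_\alpha(x)\,,
\end{equation*}
and note that $\|F_\alpha\|\le1$. Since
$\alpha\,\partial_\alpha\sm_\alpha=V\sm_\alpha$, we have
$\alpha\,\partial_\alpha L=-VL$. By Duhamel's formula and \eqref{dK},
\begin{equation*}
\alpha\,\partial_\alpha P_s=P_sV-\partial_sK^V_s\,,\qquad
\alpha\,\partial_\alpha F_\alpha=-VF_\alpha
+\alpha\,\frac{F\sm-\bar F\bar\sm}{\sm_\alpha}\,.
\end{equation*}
The function $p_s-\tilde p_s$ vanishes on $\mc G$, and
$\sm_\alpha=\alpha\sm$ outside $\mc G$. Therefore
\begin{equation*}
\alpha\int p_s\,d(F\sm-\bar F\bar\sm)
=\int(p_s-\tilde p_s)\,F\,d\sm_\alpha=-\,\partial_sP_sGF(x)\,.
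\end{equation*}
The two terms $P_sVF_\alpha$ cancel, and we are left with
\begin{equation*}
\alpha\,\partial_\alpha Z^\alpha_s
\;=\;-\,\partial_sK^V_sF_\alpha(x)-\partial_sP_sGF(x)\,.
\end{equation*}
By Lemma \ref{l52} and \eqref{avgP}, the average of the right-hand side
is at most $C\alpha\kappa\mc R/T$ in absolute value. Hence
$|[Z^1]-[Z^\alpha]|\le C\kappa\mc R/T$. Removing the averages by
\eqref{avgP}, we obtain
\begin{equation*}
|Z^1_t-Z^\alpha_t|\;\le\;C\kappa\mc R/T\;\le\;7C\kappa\,\mc R(t)/t\,.
\end{equation*}
Here $Z^1_t=u^I(t,x)$ for the initial condition $F$. By Lemma \ref{lB},
$Z^\alpha_t\to U(t,x)$ as $\alpha\to0$. This proves \eqref{red}. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}
\label{sec6}

We return to the diffusion, in the original variable. An interval is a
\emph{right $(H,\eta)$-barrier} if it contains intervals $A$ and $B$ of
length $\eta$, with $A$ to the left of $B$, such that
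$\min_BS\ge\max_AS+H$. Left barriers are defined by reflection.

\begin{lemma}
\label{l61}
Assume that $[x,z]$ contains $M$ disjoint right $(H,\eta)$-barriers and
that $\eps\le c_0\eta^2$. Then, for all $\lambda,t>0$,
\begin{equation*}
\bb P_x[\tau(z)\le t]\;\le\;e^{\lambda t}\,(\lambda e^{H/\eps})^{-M}\,.
\end{equation*}
The symmetric bound holds for left barriers.
\end{lemma}

\begin{proof}
Let $[y,y']$ be one of the barriers, and
$\psi(w):=\bb E_w[e^{-\lambda\tau(y')}]$ for $w\le y'$. This function
is non-decreasing and solves $\ms L_\eps\psi=\lambda\psi$. Integrating
twice,
\begin{equation*}
1=\psi(y')\;\ge\;\lambda\,\psi(y)\int_y^{y'}\sk(w,y')\,\sm(dw)
\;\ge\;\lambda\,\psi(y)\,\frac{c_0\eta^2}{\eps}\,e^{H/\eps}\,.
\end{equation*}
The strong Markov property and Chebyshev's inequality give the claim.
\end{proof}

Let $I\ni x$ be a bounded interval with a grid of $n$ points. Denote by
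$\kappa_I$ and $U^I_\eps$ the corresponding objects, and let
$Q:=\bb P_x[\tau(I^c)\le t]$. For $\|u_0\|\le1$ we have
$|u_\eps-u^I_\eps|\le Q$, so that, by Theorem \ref{t1},
\begin{equation}
\label{loc1}
|u_\eps(t,x)-U^I_\eps(t,x)|\;\le\;C_0n\kappa_I/t+Q\,.
\end{equation}
Suppose further that the grid is $\mc G\cap I$, where $\mc G$ is a grid
of $\bb R$ containing $\partial I$. Let $\bar Q$ be the probability that
the chain on $\mc G$, started from the distribution $\hh_\cdot(x)$,
visits $I^c$ by time $t$. Then $|U_\eps-U^I_\eps|\le\bar Q$. Theorem
\ref{t1} on $I$ with $u_0=1$ gives $|Q-\bar Q|\le C_0n\kappa_I/t$. Thus,
for the grid $\mc G$,
\begin{equation}
\label{loc2}
\ms E_\eps(t,x)\;\le\;2C_0n\kappa_I/t+2\,(Q\wedge\bar Q)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $H<H'<\mf h_*$. For some $\eta>0$, there are a right
$(H',\eta)$-barrier to the right of $\ms K$ and a left one to its left.
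Let $I$ contain both. By Lemma \ref{l61} with $\lambda=1/t$, for
$x\in\ms K$ and small $\eps$,
\begin{equation}
\label{exit}
Q\;\le\;6\,t\,e^{-H'/\eps}\;\le\;t\,e^{-H/\eps}\,.
\end{equation}
Since $\dep(\bar I)\ge H'$, Lemma \ref{lA1} shows that $\mc M_h\cap I$
is finite and not empty. The finitely many cells have depth smaller
than $h$. Hence $C_0n\kappa_I\le e^{(h-\delta)/\eps}$ for some
$\delta>0$ and small $\eps$. Apply \eqref{loc1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose $H<H'<\mf h_*$. By stationarity, there are $\ell\in\bb N$ and
$\eta>0$ such that $[0,\ell]$ is a right $(H',\eta)$-barrier with
positive probability, and likewise for left barriers. By the ergodic
theorem, almost surely there is $C_1$ with the following property. For
every $M\ge1$, the interval $[\max\ms K,C_1M]$ contains $M$ disjoint
right barriers, and $[-C_1M,\min\ms K]$ contains $M$ disjoint left
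ones.

Let $\lambda=e^{-H/\eps}$ and $M=\lceil\lambda t+H/(H'-H)\rceil$. Let
$I$ be the smallest open interval with endpoints in $\mc G$ which
contains $[-C_1M,C_1M]$. If $\eps\le\min\{c_0\eta^2,H'-H\}$, Lemma
\ref{l61} gives
\begin{equation*}
Q\;\le\;2\,e^{\lambda t-M(H'-H)/\eps}\;\le\;2\,e^{-H/\eps}\,.
\end{equation*}
Moreover $n\le C(1+\lambda t)$, and
$\kappa_I\le C\eps^{-1}e^{h/\eps}$ by Lemma \ref{lA1}. Apply
\eqref{loc2}.
\end{proof}

\section{Proof of Theorem \ref{t4} and Proposition \ref{p5}}
\label{sec7}

\subsection*{The last time-scale}

Consider the grid $x+\bb Z$, with $x_0=x$. A translation by $1$
multiplies $\sk$ by $e^{S_1/\eps}$ and $\sm$ by $e^{-S_1/\eps}$. Hence,
for every bounded periodic $f$,
\begin{equation*}
\int f\,\hh_0\,d\sm\;=\;\frac1{\sk(x,x+1)}\int_0^1f(y)\,
\sk(y,y+1)\,\sm(dy)\,.
\end{equation*}
Thus $\varrho_\eps$ is the projection of $\mu_0$ on the torus. It is
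invariant for the projected diffusion, because an integration by parts
gives $\mu_0(\ms L_\eps f)=0$ for periodic $f$. Taking $f=1$, we see
that the mean exit time from $(x-1,x+1)$, starting at $x$, does not
depend on $x$ and equals
\begin{equation}
\label{Theta}
\Theta_\eps\;=\;\frac1{1+e^{S_1/\eps}}\int_0^1\sk(y,y+1)\,\sm(dy)\,.
\end{equation}
The exit is at $x+1$ with probability $1/(1+e^{S_1/\eps})$.

Suppose that $S_1\le0$, the other case being symmetric. Then $\mf h^+$
is the maximum of $S(z)-S(y)$ over $y\le z\le y+1$. It is positive, and
$\eps\log\Theta_\eps\to\mf h^+$ by \eqref{Theta}. For a maximising
pair, $z-1\le y$ and $S(z-1)\ge S(z)$. Thus $\mf h_*=\mf h^+$ and
$\dep([z-1,z])\ge\mf h_*$. The assertions on $\mc M_h$ in Theorem
\ref{t4}(a) now follow from Lemma \ref{lA1}.

Let $\zeta_0=0$, and let $\zeta_{i+1}$ be the first time after
$\zeta_i$ at which $|X-X_{\zeta_i}|=1$. The increments of this sequence
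are i.i.d.\ with mean $\Theta_\eps$. Let
$\mf n_t:=\min\{i:\zeta_i>t\}$. After time $t$, the next $\zeta_i$
occurs before $X$ leaves $(X_t-2,X_t+2)$. This exit takes a mean time at
most $4\Theta_\eps$. By Wald's identity,
\begin{equation}
\label{wald}
\bb E_x[\mf n_t]\;\le\;t/\Theta_\eps+4\,.
\end{equation}
The same argument applies to the chain on a periodic grid. Indeed, the
Green function of $(x_j-1,x_j+1)$ with pole $x_j$ is a combination of
the $\hh_k$, so it has the same integral for $\sm$ and $\bar\sm$. The
chain visits at most $2N\mf n_t$ points by time $t$. Hence
\begin{equation}
\label{range}
\mc R(t)\;\le\;2N\,(t/\Theta_\eps+4)\,,
\end{equation}
and Theorem \ref{t4}(a) follows from Theorem \ref{t1}.

\subsection*{Proof of Theorem \ref{t4}(b)}

We use the spectral method of Nagaev \cite{Na}. For fixed $\eps$, such
asymptotics are well known; see \cite{HKN}. What must be checked is that
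the constants $c$ and $C$ below do not depend on $\eps$.

\smallskip\noindent{\bf Step 1: Mixing.}
Apply \eqref{reg} and \eqref{range} to the grid $\mc M_{\mf h_*}$, for
which $\kappa/\Theta_\eps\to0$. If $A_0\ge8$,
$A_0\Theta_\eps\le T\le2A_0\Theta_\eps$ and $0\le a\le4\Theta_\eps$,
then
\begin{equation*}
\|P_T-P_{T-a}\|\;\le\;C\sqrt N\,
\big(A_0^{-1/2}+\sqrt{\kappa/\Theta_\eps}\,\big)\,,
\end{equation*}
with $C$ universal. Fix $A_0$ so that this is at most $1$ for small
$\eps$.

Let $|x-x'|\le1$. Starting from one of these points, say $x$, the
diffusion hits the other one by time $\zeta_1$ with probability at least
$1/2$. By Markov's inequality,
$\beta:=\bb P_x[\tau(x')\le4\Theta_\eps]\ge1/4$. By the strong Markov
property, $|P_TF(x)-P_TF(x')|\le\beta+2(1-\beta)\le7/4$ whenever
$\|F\|\le1$. In other words,
\begin{equation}
\label{dob}
P_T(x,\cdot)\wedge P_T(x',\cdot)\ \text{ has mass at least }1/8\,.
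\end{equation}

\smallskip\noindent{\bf Step 2: The Fourier transform.}
On bounded periodic functions, define
\begin{equation*}
\mc P_\xi f(x):=\bb E_x\big[e^{i\xi(\lfloor X_T\rfloor-\lfloor x\rfloor)}
f(X_T)\big]\,.
\end{equation*}
We have $|X_T-x|\le\mf n_T$. The tail of $\mf n_T$ is
submultiplicative, so by \eqref{wald} it is uniformly geometric. Hence
$\mc P_\xi$ is analytic, $2\pi$-periodic and bounded by $C$ in a strip
$|\operatorname{Im}\xi|\le c$.

By \eqref{dob} with $x'=x-1$, the measure $P_T(x,\cdot)$ dominates a
measure of mass $1/8$ and also its translate by $1$. It then dominates
their average, so that
\begin{equation}
\label{damp}
\|\mc P_\xi\|\;\le\;\tfrac78+\tfrac18|\cos(\xi/2)|\;\le\;1-c\,\xi^2\,,
\qquad \xi\in[-\pi,\pi]\,.
\end{equation}

By \eqref{dob} again,
$\|\mc P_0^nf-\varrho_\eps(f)\|\le2(7/8)^n\|f\|$, where
$\varrho_\eps(f)$ is the integral over one period. The resolvent of
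$\mc P_0$ is therefore uniformly bounded on
$\{|z|\ge15/16,\ |z-1|\ge1/32\}$. By a Neumann series, the same holds
for $\mc P_\xi$ in a fixed complex disc $|\xi|\le2\xi_0$. Cauchy's
formula gives, in this disc,
\begin{equation*}
\mc P^n_\xi=z(\xi)^n\,\Pi_\xi+O\big((15/16)^n\big)\,.
\end{equation*}
The eigenvalue $z$ and the rank one projection $\Pi$ are analytic and
uniformly bounded, with $|z-1|<1/32$, $z(0)=1$ and
$\Pi_0=\varrho_\eps$. Write
\begin{equation*}
\log z(\xi)=iv'\xi-D'\xi^2+O(|\xi|^3)\,.
\end{equation*}
The numbers $v'$ and $D'$ are real and bounded, and $D'\ge c$ by
\eqref{damp}.

For fixed $\eps$, this expansion implies that $(X_{nT}-nv')/\sqrt n$ is
asymptotically centred normal with variance $2D'$. By the central limit
theorem for renewal reward processes, $(X_t-v_\eps t)/\sqrt t$ is
asymptotically centred normal with variance $2D_\eps$. Hence
$v'=v_\eps T$ and $D'=D_\eps T$. This proves the bounds on
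$D_\eps\Theta_\eps$.

\smallskip\noindent{\bf Step 3: Inversion.}
The claim is trivial when $t/\Theta_\eps$ is bounded. We may thus
assume that $t=nT$, with $n$ large and $T$ as above, and that
$x\in[0,1)$. Let $f$ be periodic, $\|f\|\le1$, and
$\xi=y\pm in^{-1/2}$ with $|y|\le\pi$. Reducing $\xi_0$ if necessary,
\begin{equation*}
\big|e^{-inv'\xi}\,\mc P^n_\xi f(x)-e^{-nD'\xi^2}\varrho_\eps(f)\big|
\;\le\;C\big(|\xi|+n|\xi|^3\big)e^{-cny^2}+Ce^{-cn}\,.
\end{equation*}
For $|y|\le\xi_0$ this follows from the expansion. For $|y|>\xi_0$ it
follows from $\|\mc P_\xi\|\le1-c\xi_0^2+Cn^{-1/2}$. The integral in
$y$ of the right-hand side is at most $C/n$. In the Fourier inversion
formula, move the contour to one of the lines
$\operatorname{Im}\xi=\pm n^{-1/2}$, according to the sign of $k-nv'$.
This gives
\begin{equation*}
\big|\,\bb E_x[f(X_t);\lfloor X_t\rfloor=k]
-\varphi_{\eps,t}(k)\,\varrho_\eps(f)\,\big|
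\;\le\;\frac Cn\,e^{-|k-nv'|/\sqrt n}\,.
\end{equation*}
Take for $f$ the periodic extension of $u_0|_{[k,k+1)}$ and sum over
$k$. Since
$\sum_k|\varphi_{\eps,t}(k)-\varphi_{\eps,t}(k-x)|\le C/\sqrt n$, the
proof is complete. \qed

\subsection*{Proof of Proposition \ref{p5}}

Let $G$ be the Green operator of the diffusion killed on $\bb Z$. We
first claim that
\begin{equation}
\label{muG}
\mu_0(G1)=o(\kappa)\qquad\text{as}\ \eps\to0\,.
\end{equation}
Choose $r>0$ such that $[-r,r]$ lies in the valley of $0$ and the
oscillation of $S$ on it is less than $\dep([0,1])$. Then choose
$r'<r$ with $\max_{[-r',r']}S<S(-r)\wedge S(r)$. By Lemma \ref{lA1}(c),
uniformly in $0\le y\le r'$,
\begin{equation*}
G1(y)\;\le\;\kappa([0,r])+\frac{\sk(0,y)}{\sk(0,r)}\,\kappa
\;=\;o(\kappa)\,.
\end{equation*}
The same holds on $[-r',0]$. As $G1\le\kappa$, and
$\mu_0([-r',r'])\to1$ by Lemma \ref{lA2}, the claim follows.

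Let $\gamma:=v_\eps\Theta_\eps$. For $0<\xi\le\pi$, the sequence
$e^{i\xi k}$ is an eigenfunction of the generator of $\bb X$, with
eigenvalue
\begin{equation*}
\bar\lambda=(\cos\xi-1+i\gamma\sin\xi)/\Theta_\eps\,.
\end{equation*}
Note that $\kappa|\bar\lambda|\le2\kappa/\Theta_\eps\to0$. For complex
$|\lambda|\le2|\bar\lambda|$, let
\begin{equation*}
f:=(1+\lambda G)^{-1}\sum_ke^{i\xi k}\,\hh_k\,.
\end{equation*}
Then $\|f\|\le2$, $f(0)=1$, $f(y+1)=e^{i\xi}f(y)$, and
$\ms L_\eps f=\lambda f$ inside each cell. The jump of $df/d\sk$ at $0$
is $\pi(0)\,[\bar\lambda-\lambda\mu_0(f)]$. Since
$\mu_0(\hh_{\pm1})=\kappa R(0,\pm1)$, \eqref{muG} yields, uniformly in
$\xi$ and $\lambda$,
\begin{equation*}
\mu_0(f)\;=\;1+\kappa\bar\lambda-\lambda\,\mu_0(Gf)
\;=\;1+(1+o(1))\,\kappa\bar\lambda\,.
\end{equation*}
By Brouwer's theorem we may choose $\lambda$ with
$\lambda=\bar\lambda/\mu_0(f)$. Then $\ms L_\eps f=\lambda f$ on
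$\bb R$. For the initial condition $f$,
\begin{equation}
\label{bloch}
u_\eps(t,0)=e^{\lambda t}\,,\qquad
U_\eps(t,0)=\mu_0(f)\,e^{\bar\lambda t}\,,\qquad
\lambda=\bar\lambda-(1+o(1))\,\kappa\bar\lambda^2\,.
\end{equation}
The difference of the two solutions is at most $2\ms E_\eps(t,0)$ in
modulus.

For (a), choose $\xi\le\pi/2$ with $1-\cos\xi=2\Theta_\eps/t$. Then
$\operatorname{Re}\bar\lambda t=-2$ and
\begin{equation*}
4/t+2\gamma^2/\Theta_\eps\;\le\;t\,|\bar\lambda|^2\;\le\;4/\Theta_\eps\,.
\end{equation*}
In particular $\kappa t|\bar\lambda|^2\to0$ and $t|\bar\lambda|\ge2$. By
\eqref{bloch},
\begin{equation*}
e^2\,|u_\eps(t,0)-U_\eps(t,0)|\;\ge\;
(1-o(1))\,\kappa t|\bar\lambda|^2-(1+o(1))\,\kappa|\bar\lambda|
\;\ge\;\kappa t|\bar\lambda|^2/3\,.
\end{equation*}
This is the first bound. If $S_1\ne0$, then $|\gamma|\to1$, and the
second one follows from \eqref{range}.

For (b), fix a small $\eps$, take $\xi=\sqrt{\Theta_\eps/t}$, and let
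$t\to\infty$. By \eqref{bloch}, $u_\eps(t,0)$ eventually has modulus at
least $\exp\{-1/2+\kappa/2\Theta_\eps\}$, and argument
$v_\eps\xi t+O(\kappa/\Theta_\eps)$. Let the new chain have mean
$\hat v$ and variance $\hat\sigma^2$ per unit time. Its jumps are
integers, so $\hat\sigma^2\ge|\hat v|$. It gives
\begin{equation*}
U_\eps(t,0)=\exp\{i\hat v\xi t-\hat\sigma^2\Theta_\eps/2\}+o(1)
\qquad\text{as}\ t\to\infty\,.
\end{equation*}
If $\hat v\ne v_\eps$, the two arguments are nearly opposite along a
sequence of times, and the error is of order one. If $\hat v=v_\eps$,
the limiting modulus is at most $e^{-|\gamma|/2}$. The claim follows,
since $1-|\gamma|\le2e^{-|S_1|/\eps}=o(\kappa/\Theta_\eps)$. \qed

\section{Proof of Theorems \ref{t6} and \ref{t7}}
\label{sec8}

\begin{proof}[Proof of Theorem \ref{t6}]
Call a function of $\eps$ a \emph{monomial} if it is equivalent to
$c\,\eps^\gamma e^{h/\eps}$ for some $c>0$ and $\gamma,h\in\bb R$.
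Sums, products and quotients of monomials are monomials, and each
monomial has a limit in $[0,\infty]$.

\smallskip\noindent{\bf Step 1: The weights.}
For small $h$ we have $\mc G_1=\mc M_h$. Its cells have depth $0$, so
$\theta^{(0)}_\eps=O(1/\eps)$ by Lemma \ref{lA1}. Denote by $\hh^1_m$,
$\pi^1(m)$ and $\mu^1_m$ the objects attached to $m\in\mc G_1$. Put
$w_\eps(z):=2\,\Gamma(1+1/\beta_z)\,(\eps/A_z)^{1/\beta_z}$. By Lemma
\ref{lA2} and Laplace's method, $\mu^1_m\to\delta_m$ and, for $m<m'$ in
$\mc G_1$,
\begin{equation}
\label{weights}
\pi^1(m)\sim\frac{w_\eps(m)}{\eps\,\sa(m)}\,e^{-S(m)/\eps}\,,\qquad
\sk(m,m')\sim\sum_{m<\sigma<m'}w_\eps(\sigma)\,e^{S(\sigma)/\eps}\,,
\end{equation}
where $\sigma$ runs over the local maxima.

For a periodic grid contained in $\mc G_1$, we have
$\hh_k=\sum_m\hh_k(m)\,\hh^1_m$. Therefore
\begin{equation*}
\pi(k)\,\mu_k\;=\;\sum_{m\in\mc G_1}\hh_k(m)\,\pi^1(m)\,\mu^1_m\,.
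\end{equation*}
By \eqref{weights}, the masses $\pi(k)$ and the rates are monomials,
and $\mu_k$ converges. The ratio of scales $\hh_k(x)$ converges as
well. Indeed, only the highest maxima of the cell containing $x$
contribute to it, with half of the weight on each side of $x$ if $x$ is
one of them.

\smallskip\noindent{\bf Step 2: The hierarchy.}
We delete the wells one at a time, as in the renormalisation of
\cite{LMF}. Let $\mc G^1=\mc G_1$ have $N$ points per period. Given
$\mc G^i$, choose a point $x_k$ whose mean holding time, denoted by
$\vartheta_i$, has the smallest order. If $i<N$, let
$\mc G^{i+1}:=\mc G^i\setminus(x_k+\bb Z)$.

The mean holding time at a point is the mean time the diffusion needs
to reach the rest of the grid. It increases when points are deleted, so
$\vartheta_i=O(\vartheta_{i+1})$. Moreover $\vartheta_N=\Theta_\eps$,
and $\vartheta_0:=\theta^{(0)}_\eps\prec\vartheta_1$.

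Let $g$ be the Green function of $[x_{k-1},x_{k+1}]$, and $g_0$ the one
with additional killing at $x_k$. Then
\begin{equation*}
g(y,y)=g_0(y,y)+\hh_k(y)^2\,g(x_k,x_k)\,,\qquad
\vartheta_i=\pi(k)\,g(x_k,x_k)\,.
\end{equation*}
Integrating against $\sm$ gives
$\kappa(\mc G^{i+1})\le2\kappa(\mc G^i)+\vartheta_i$. By induction,
$\kappa(\mc G^i)=O(\vartheta_{i-1})$.

Let $1=i_1<\dots<i_{\mf q}$ be the indices $i$ such that
$\vartheta_{i-1}\prec\vartheta_i$. Set $\mc G_p:=\mc G^{i_p}$, and let
$\theta^{(p)}_\eps=\eps^{\gamma_p}e^{\mf h_p/\eps}$ have the order of
$\vartheta_{i_p}$. Then $\kappa(\mc G_p)=O(\theta^{(p-1)}_\eps)$. The
rates of $\mc G_p$, multiplied by $\theta^{(p)}_\eps$, have finite
limits which are not all zero.

\smallskip\noindent{\bf Step 3: Conclusion.}
By Theorem \ref{t4}(a), $\ms E_\eps(t_\eps,x)\to0$ for the grid
$\mc G_p$. By periodicity, the generator of $\bb X$ multiplied by
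$t_\eps$ converges in operator norm on $\ell^\infty(\bb Z)$. Step 1 and
dominated convergence give \eqref{limit}.

For (b), a dilation reduces any period to $1$. Take $I$ as in the proof
of Theorem \ref{t2}. If two sets of coefficients agree on $I$, their
solutions differ by at most $2Q\|u_0\|$. By \eqref{exit}, this tends to
$0$ when $t_\eps\le e^{H/\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t7}]
By genericity, the points $\sigma_j$ are unique, $x_j$ is the only
minimiser in its valley, and the $h^\pm_j$ are distinct. They are at
least $h$ by Lemma \ref{lA1}. By Lemma \ref{lA2} and Laplace's method,
\begin{equation*}
\mu_j\to\delta_{x_j}\,,\qquad \hh_k(x)\to1\,,\qquad
\eps\log R(j,j\pm1)\to-h^\pm_j\,.
\end{equation*}
Thus $t_\eps R(j,j\pm1)\to0$ unless $h^\pm_j=h$. Consider the chain
started at $x_k$, up to time $t_\eps$. With probability tending to one,
it makes no jump in case (a), and no jump other than
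$x_k\to x_{k\pm1}$ in case (b). Hence $U_\eps(t_\eps,x)$ has the stated
limit, and $\bar Q\to0$ for $I=(x_{k-2},x_{k+2})$. By Lemma \ref{lA1},
$\kappa_I/t_\eps\to0$, and \eqref{loc2} proves (a) and (b).

Now let $S$ be a Brownian motion. The variables $\dep([j,j+1])$ are
i.i.d.\ and unbounded. By Lemma \ref{lA1}, almost surely every
$\mc M_h$ is a grid of $\bb R$. A failure of genericity gives a
vanishing sum of extrema of $S$ over two or four disjoint rational
intervals, with coefficients $\pm1$ adding up to zero. Such a sum
contains, with coefficient $\pm1$, the increment of $S$ between the last
two intervals. This increment is Gaussian and independent of the rest
of the sum. Each of these countably many relations therefore has
probability zero.
\end{proof}

\appendix

\section{The wells}

\begin{lemma}
\label{lA1}
Let $h>0$, and let $\La$ be a compact interval of positive length.
\begin{itemize}
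\item[(a)] If $x<x'$ belong to $\mc M_h$, then
$\max_{[x,x']}S\ge\max\{S(x),S(x')\}+h$. In particular, $\mc M_h$ is
locally finite.
\item[(b)] If the interior of $\La$ does not meet $\mc M_h$, then
$\dep(\La)<h$.
\item[(c)] $\kappa(\La)\le|\La|^2(c_0\eps)^{-1}e^{\dep(\La)/\eps}$, and
$\eps\log\kappa(\La)\to\dep(\La)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $[y,z]$ and $[y',z']$ be intervals as in the definition of
$\mc M_h$, for $x$ and $x'$. If $S(x')\ge S(x)$, then $y'>x$, because
$x'$ is a leftmost minimiser. If $S(x')<S(x)$, then $z<x'$. In both
cases the bound follows.

(b) If $\dep(\La)\ge h$, take a triple $y\le w\le z$ which attains it.
The leftmost minimiser of $S$ on $[y,z]$ belongs to
$\mc M_h\cap(y,z)$.

(c) If $\La=[y,z]$, the integrand of $\kappa(\La)$ lies between
$\min\{\sk(y,w),\sk(w,z)\}$ and half of this number. This gives the
inequality. Restricting the integrals to small neighbourhoods of a
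maximising triple gives the limit.
\end{proof}

\begin{lemma}
\label{lA2}
Assume that $\mc M_h=\{x_k\}$ is a grid of $\bb R$. Then
$\eps\log\pi(k)\to-S(x_k)$. Moreover, $\mu_k(O)\to1$ for every open set
$O$ containing the minimisers of $S$ in the valley of $x_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lA1}(a), $\hh_k\to1$ uniformly near $x_k$. Hence
$\pi(k)\ge e^{-[S(x_k)+o(1)]/\eps}$.

For $y\in[x_k,x_{k+1}]$, let $M(y):=\max_{[y,x_{k+1}]}S$ and
$\Psi(y):=S(y)+M(x_k)-M(y)$. The function $\Psi$ is continuous, and
$\hh_k\,e^{-S/\eps}\le e^{-[\Psi-o(1)]/\eps}$ uniformly on this cell. It
is enough to show that $\Psi\ge S(x_k)$, with equality only at
minimisers in the valley.

By Lemma \ref{lA1}(b), either $M(y)<S(y)+h$ or
$\max_{[x_k,y]}S<S(y)+h$. In the first case,
$\Psi(y)>M(x_k)-h\ge S(x_k)$. In the second case we use
$\Psi(y)\ge S(y)$. If $S(y)\le S(x_k)$, then $y$ lies in the valley,
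where $S\ge S(x_k)$, so $y$ is a minimiser there. The left cell is
treated in the same way.
\end{proof}

\section{The heat kernel}

Let $I$ be a bounded interval, in natural scale, and let $\sm$ be a
finite measure on $I$. Endow $H^1_0(I)$ with the scalar product
$(f,g)=\int f'g'$. Define a compact non-negative operator $A_\sm$ by
$(A_\sm f,g)=\int fg\,d\sm$. Let $1/\lambda_j$ be its non-zero
eigenvalues, and $\psi_j$ the eigenfunctions normalised in $L^2(\sm)$.
Set
\begin{equation*}
p^\sm_t(x,y):=\sum_je^{-\lambda_jt}\,\psi_j(x)\,\psi_j(y)\,.
\end{equation*}
If $\sm$ has full support, this is the transition density, with respect
to $\sm$, of the diffusion killed on $\partial I$
\cite[Section 4.11]{IM}. If $\sm$ has finite support, the $\psi_j$ are
linear between the atoms. Then $p^\sm_t$ is the transition density of
the killed chain, interpolated linearly in each variable. The next lemma
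is a form of Stone's continuity theorem \cite{St}.

\begin{lemma}
\label{lB}
If $\sm_i\to\sm$ weakly, then $p^{\sm_i}_t\to p^\sm_t$ uniformly on
$I\times I$, for every $t>0$.
\end{lemma}

\begin{proof}
The products $fg$, with $f$ and $g$ in the unit ball of $H^1_0(I)$,
form a relatively compact subset of $C(\bar I)$. Hence
$A_{\sm_i}\to A_\sm$ in norm. Let $g_x$ be defined by $(g_x,f)=f(x)$,
and note that $(g_x,g_x)\le|I|$. Let $\phi(z)=z^{-1}e^{-t/z}$, with
$\phi(0)=0$. Then $p^\sm_t(x,y)=(\phi(A_\sm)g_x,g_y)$. Since $\phi$ is
continuous on $[0,\infty)$, $\phi(A_{\sm_i})\to\phi(A_\sm)$ in norm.
\end{proof}

\end{document}
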